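# Poincaré duality on stratified pseudomanifolds by differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debord, Lescure and Rochon identified the K-homology of a stratified pseudomanifold with the stable homotopy classes of fully elliptic pseudodifferential operators on its resolution. We show that, for an orientable pseudomanifold with connected links and in the degree given by its dimension, both the operators and the homotopies can be taken to be differential. Dirac operators coupled to a unitary connection and a Higgs field suffice. In either degree, and without orientability, we prove injectivity and determine the image. The main step holds on every source-connected Lie groupoid with compact base: smoothing perturbations of Dirac operators can be stably replaced by local ones. This settles, for such groupoids and with Higgs fields allowed, a question of Bohlen and Lescure.

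## 1. Introduction

### 1.1 Previous results

Let $X$ be a compact manifold with fibred corners, with interior $X^\circ$ and boundary fibrations $\pi_i$. Collapsing the fibres of the $\pi_i$ gives a stratified pseudomanifold $Y$, with singular set $\Sigma=Y\setminus X^\circ$. Debord, Lescure and Rochon [DLR, Theorems 10.6, 11.1, 11.4] proved that quantization is an isomorphism
$$\mathrm{FE}_{\mathsf S}(X)\ \xrightarrow{\ \cong\ }\ K_0(Y). \tag{1}$$
Here $\mathrm{FE}_{\mathsf S}(X)$ is the group of stable homotopy classes of fully elliptic $\mathsf S$-pseudodifferential operators. Related dualities are due to Melrose–Rochon [MR], Nazaikinskii–Savin–Sternin [NSS] and Debord–Lescure [DL]. None of them produces differential operators.

On a closed oriented manifold of even dimension, Dirac operators suffice in (1). This is a statement about principal symbols [K2]. On a singular space, the normal operators along all strata must also be invertible. The usual way to achieve this is to add a nonlocal smoothing operator, following Melrose–Piazza [MP] and Bunke [Bu].

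The best result I know in this direction is due to Bohlen and Lescure [BL]. They work on integrated Lie manifolds, which include manifolds with fibred corners. They ask whether a fully elliptic operator can be replaced by a Fredholm Dirac operator in the same calculus with the same index. They leave this open, and prove a substitute in which the Dirac operator is perturbed by a smoothing operator.

### 1.2 Dirac–Higgs operators

Let $A\to M$ be a Lie algebroid of rank $n\ge1$ with a metric. The main example is the $\mathsf S$-tangent bundle $A={}^\pi TX$ with an $\mathsf S$-metric. Fix a parity $j\in\{0,1\}$.

A *Clifford module* is a smooth Hermitian bundle $S$ with self-adjoint endomorphisms $c(v)$, linear in $v\in A$, such that $c(v)^2=|v|^2$. If $j=0$, then $S$ has a grading $\varepsilon$ and the $c(v)$ are odd. If $j=1$ there is no grading, and the words "odd" and "even" impose no condition. We write $c_i=c(e_i)$ for a local orthonormal frame $(e_i)$.

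A *Clifford connection* is an even unitary $A$-connection $\nabla$ on $S$ compatible with $c$ and the Levi-Civita connection. Its Dirac operator is $D_\nabla=-i\sum_k c_k\nabla_{e_k}$.

A *Higgs field* is a smooth, odd, self-adjoint endomorphism $\phi$ that anticommutes with every $c(v)$. A *Dirac–Higgs operator* is an operator
$$P=D_\nabla+\phi .$$

A *mass* is a Higgs field $\gamma$ with $\gamma^2=1$. Replacing $\nabla$ by $\frac12(\nabla+\gamma\nabla\gamma)$ makes $\gamma$ parallel. When $\gamma$ is parallel we call $D_\nabla+\gamma$ *massive*. Its square is $D_\nabla^2+1$, so it is invertible. Massive operators play the role of the identity operators in (1).

Two Fredholm Dirac–Higgs operators on $X$ are *stably homotopic* if, after adding massive operators and identifying the Clifford modules, they are joined by a path of Fredholm Dirac–Higgs operators. Let $\mathrm{Dir}_j(X)$ be the set of classes, with direct sum as addition.

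### 1.3 New results

**Theorem A.** *Let $X$ be a compact connected $n$-manifold with fibred corners, of any depth, whose boundary fibrations have connected fibres. Then $\mathrm{Dir}_j(X)$ is a group, and the homomorphism*
$$\mathrm{quan}:\mathrm{Dir}_j(X)\to K_j(Y),\qquad P\mapsto[L^2(X^\circ,S),\operatorname{sign}P],$$
*has the following properties.*

1. *It is injective. A class lies in its image if and only if its restriction to $X^\circ$ is the class of the Dirac operator of a Clifford module.*
2. *Suppose $X$ is orientable. If $j\equiv n \pmod 2$, it is an **isomorphism**. If $j\not\equiv n$, its image is that of $K_j(\Sigma)\to K_j(Y)$.*
3. *In all cases, $K_j(Y)$ is a direct summand of $\mathrm{Dir}_j(X')$ for an $S^1$- or $S^2$-bundle $X'\to X$.*

For orientable $X$ of even dimension, this sharpens (1) to
$$\mathrm{Dir}_0(X)\cong\mathrm{FE}_{\mathsf S}(X)\cong K_0(Y).$$
Every fully elliptic pseudodifferential operator is thus stably homotopic to a Dirac–Higgs operator on the same manifold. Moreover, pseudodifferential homotopies create no further relations among these operators. Section 7 shows that the Higgs field, the connectedness of the fibres and the parity condition are all needed.

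Theorem A follows from two results on Lie groupoids:

- Theorem B (§4) removes smoothing perturbations, in families and relative to a closed set of parameters.
- Theorem C (§5) classifies fully elliptic Dirac–Higgs operators.

They also apply to the question of Bohlen and Lescure (Corollary D), and give a local version of the Melrose–Piazza perturbation theorem (Corollary E). The KK-duality of [DLR] is used as an input and is not reproved.

The method is to write a nonlocal perturbation approximately as $-bL^{-1}b^*$, where $b$ is a bundle map and $L$ is an invertible Dirac-type operator. Then $D-bL^{-1}b^*$ is the Schur complement of a differential operator. The algebra behind this is Higman's linearization trick, familiar from the Atiyah–Bott proof of periodicity. A second step is modelled on the physicists' device of integrating out heavy fields. It reduces an arbitrary potential to a connection and a Higgs field.

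## 2. Setting

In §§2–5, $\mathcal G\rightrightarrows M$ is a Hausdorff Lie groupoid over a compact manifold, possibly with corners. Its source fibres $\mathcal G_x$ are **connected** manifolds without boundary, of dimension $n\geq1$. Its algebroid $A$ has a metric, which gives right-invariant metrics and measures on the $\mathcal G_x$.

Let $B=C^*(\mathcal G)$ be the full C\*-algebra. Fix a closed ideal $J\subset B$ and put $Q=B/J$. A subscript $Q$ denotes the image of a Hilbert module or operator under $\otimes_BQ$.

For a Hermitian bundle $E\to M$, let $\mathcal E(E)$ be the Hilbert $B$-module completing $C_c^\infty(\mathcal G,r^*E)$. The word *compact* is meant in the sense of Hilbert modules, and $\mathcal K$ denotes the compact operators. Thus $\mathcal K(\mathcal E(\mathbb C))=B$, and compactly supported smoothing operators on $\mathcal G$ are compact.

We use the following standard facts; see [V] for the elliptic theory.

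- A symmetric elliptic invariant differential operator of positive order has a regular self-adjoint closure with compact resolvent.
- In order one its domain is the Sobolev module $\mathcal H^1$. Every first-order invariant differential operator is bounded from $\mathcal H^1$ to $\mathcal E$. On functions, $\mathcal H^1=\operatorname{dom}(1+\Delta)^{1/2}$.
- For such an operator $P$ of order one, $F_P=P(1+P^2)^{-1/2}$ commutes with $C(M)$ modulo $\mathcal K$. Under bounded self-adjoint perturbations of $P$, the operator $F_P$ varies norm-continuously and is constant modulo $\mathcal K$.

A *tamed operator* on a Clifford module $S$ is an operator $P=D+V+R$. Here $D$ is a Dirac operator, $V$ is a smooth endomorphism, $R$ is compact, and $V,R$ are odd and self-adjoint. For fixed $D$ the decomposition is unique, and we use the norm $\|V\|_\infty+\|R\|$.

We call $P$ *fully elliptic* if $P_Q$ is invertible. This is an open condition. Define $\mathrm{Dir}_j(\mathcal G,J)$ as in §1.2, with "fully elliptic" in place of "Fredholm".

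Write $\bar S$ for $S$ with $c$ and $\varepsilon$ negated. The interchange of the summands is a mass on $S\oplus\bar S$.

### Degrees and levels

Let $S,S'$ be Clifford modules. On odd bundle maps $b:S'\to S$, the involutions $b\mapsto c_ibc_i$ commute. So locally $b=\sum_{I\subset\{1,\dots,n\}}b_I$, where $b_I$ commutes with $c_i$ for $i\in I$ and anticommutes with $c_i$ for $i\notin I$. We say that $b_I$ has *type* $I$ and *degree* $|I|$.

The degree is the eigenvalue of
$$\mathcal Nb=\tfrac12\sum_i(b+c_ibc_i),$$
which does not depend on the frame. Hence the decomposition by degree is global. It is compatible with adjoints.

Higgs fields are the odd self-adjoint endomorphisms of degree $0$. If $V$ is odd and self-adjoint of degree $1$, then $a(v)=\frac12(Vc(v)+c(v)V)$ is even, self-adjoint and commutes with $c$. In that case $D_\nabla+V=D_{\nabla+ia}$. Conversely, two Dirac operators on $S$ differ by a term of degree $1$.

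For $1\le d\le n$, say that $P$ has *level $d$* if $P=D+V$ and all components of $V$ have degree at most $d$. Say that every tamed operator has *level $n+1$*. By the preceding paragraph, these notions do not depend on $D$, and **the operators of level 1 are exactly the Dirac–Higgs operators**.

## 3. Approximating compact operators by resolvents

Let $\Lambda=\Lambda^\bullet A^*\otimes\mathbb C$, regarded as an ungraded Clifford module with Dirac operator $\mathsf D=d+d^*$. A *triangular operator* is an operator on some $\Lambda^{\oplus N}$ of the form
$$L=\operatorname{diag}(\mathsf D+i\lambda_1,\dots,\mathsf D+i\lambda_N)+U,$$
where $\lambda_k\in\mathbb R\setminus\{0\}$ and $U$ is a strictly upper triangular matrix of smooth endomorphisms of $\Lambda$. Such an $L$ is invertible, with compact inverse.

**Proposition 3.1.** *Let $E,E'$ be Hermitian bundles. Consider the operators $bL^{-1}a$, where $L$ is triangular and $a:E\to\Lambda^{\oplus N}$, $b:\Lambda^{\oplus N}\to E'$ are smooth bundle maps. They are norm dense in $\mathcal K(\mathcal E(E),\mathcal E(E'))$.*

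Generation of groupoid algebras by resolvents also arises in the study of Cordes' comparison algebras [MN]. We give a direct proof of the statement we need.

*Proof.* Every bundle is a summand of a trivial one, and direct sums of triangular operators are triangular. So we may assume $E=E'=\mathbb C$. Let $B_0\subset B$ be the closure of the given set of operators.

*Step 1: $B_0$ is a C\*-subalgebra and a $C(M)$-bimodule.* Sums come from direct sums. Adjoints come from reversing the order of the summands. Smooth functions can be absorbed into $a$ and $b$. For products, use
$$b_1L_1^{-1}a_1\,b_2L_2^{-1}a_2=\begin{pmatrix}b_1&0\end{pmatrix}\begin{pmatrix}L_1&-a_1b_2\\0&L_2\end{pmatrix}^{-1}\begin{pmatrix}0\\a_2\end{pmatrix}.$$

*Step 2: some elements of $B_0$.* For a function $u$ we have
$$(\mathsf D+i\lambda)^{-1}u=(d-i\lambda)(\Delta+\lambda^2)^{-1}u.$$
Take the component in $\Lambda^0$, or contract the component in $\Lambda^1$ with a section $v$ of $A$. This gives
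$$h_\lambda:=\lambda^2(\Delta+\lambda^2)^{-1}\in B_0,\qquad vh_\lambda\in B_0,$$
where $v$ acts as a right-invariant vector field. As $\lambda\to\infty$, the contractions $h_\lambda$ tend strongly to $1$ on both $B$ and $\mathcal H^1$. In particular they form an approximate unit of $B$.

*Step 3: flows preserve $B_0$.* The flow $\varphi_t$ of $v$ on $\mathcal G$ is complete, by right invariance and compactness of $M$. Its Jacobian $\rho_t$ along the source fibres is right invariant, so it is a positive smooth function on $M$. The operators $W_tu=\rho_t^{1/2}\varphi_t^*u$ form a unitary group on the Hilbert module $B$. On $C_c^\infty(\mathcal G)$ its generator is $\Theta=v+\frac12\operatorname{div}v$.

By Steps 1 and 2, $\Theta_\lambda=h_\lambda\Theta h_\lambda$ is a skew-adjoint element of $B_0$. As maps $\mathcal H^1\to B$, the $\Theta_\lambda$ are uniformly bounded and converge strongly to $\Theta$. So for $u\in C_c^\infty(\mathcal G)$,
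$$W_tu-e^{t\Theta_\lambda}u=\int_0^te^{(t-s)\Theta_\lambda}(\Theta-\Theta_\lambda)W_su\,ds\ \longrightarrow\ 0 .$$
By unitarity, $e^{t\Theta_\lambda}u\to W_tu$ for every $u\in B$. Since $e^{t\Theta_\lambda}B_0\subset B_0$, we get $W_tB_0\subset B_0$. Hence $\varphi_t^*B_0=B_0$.

*Step 4: kernels supported near a unit.* Fix $x_0\in M$ and sections $v_1,\dots,v_n$ of $A$ that form a frame near $x_0$. For $\tau\in\mathbb R^n$, let $\varphi^\tau$ be the time-one flow of $\sum\tau_kv_k$. The map $(\tau,x)\mapsto\varphi^\tau(x)$ is a diffeomorphism from a neighbourhood of $(0,x_0)$ in $\mathbb R^n\times M$ onto a neighbourhood $O$ of $x_0$ in $\mathcal G$. Also $\varphi^\tau(r(g))\,g=\varphi^\tau(g)$.

Let $k\in C_c^\infty(O^{-1})$. Changing variables gives
$$(k*u)(g)=\int_{\mathcal G_{r(g)}}k(h^{-1})u(hg)\,dh=\int_{\mathbb R^n}f(\tau,r(g))\,u(\varphi^\tau(g))\,d\tau$$
for some $f\in C_c^\infty(\mathbb R^n\times M)$. The operators $f(\tau,\cdot)(\varphi^\tau)^*$ are uniformly bounded, strongly continuous in $\tau$, and preserve $B_0$. Thus $kB_0\subset B_0$, and $k=\lim kh_\lambda\in B_0$.

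*Step 5: all kernels.* Let $g\in\mathcal G$ and $x_0=s(g)$. The group generated by the flows has open orbits in $\mathcal G_{x_0}$, which is connected. So $g=\varphi(x_0)$ for a finite composition $\varphi$ of flows. By Steps 3 and 4, $B_0$ contains $C_c^\infty(\varphi(O^{-1}))$, and $\varphi(O^{-1})$ is a neighbourhood of $g$. A partition of unity gives $C_c^\infty(\mathcal G)\subset B_0$. ∎

For a triangular operator $L$, put
$$\widehat L=\begin{pmatrix}0&L\\L^*&0\end{pmatrix}\quad\text{on }\Lambda^{\oplus N}\oplus\Lambda^{\oplus N},$$
with Clifford action $\begin{pmatrix}0&c\\c&0\end{pmatrix}$. When $j=0$, the first summand is odd and the second is even. Then $\widehat L$ is invertible and has level $n$. Deforming $U$ to $0$ and each $\lambda_k$ to $\pm1$ joins it to a massive operator, through invertible operators of level $n$.

We write $L_*$ for the massive operator $\widehat{\mathsf D+i}$, and $S_*=\Lambda\oplus\Lambda$ for its module.

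## 4. Removing the nonlocal perturbation

Fix a Dirac operator $D$ on $S$. For a bounded operator $G$ on $\mathcal E(S)$, put
$$\|G\|_{(1)}=\|G(D+i)^{-1}\|\le\|G\|.$$

**Lemma 4.1.** *Let $1\le d\le n$ and $\delta>0$. Let $R$ be odd and self-adjoint. Assume that $R$ is compact if $d=n$, and that $R$ is a smooth endomorphism of degree $d+1$ if $d<n$. Then there are*

- *a Clifford module $S'$,*
- *a smooth odd bundle map $b:S'\to S$ with components of degree at most $d$,*
- *an operator $L$ on $S'$, joined to a massive operator through invertible operators of level $d$,*

*such that $\|R+bL^{-1}b^*\|_{(1)}<\delta$.*

*Proof.* **Case $d=n$.** If $j=1$, use Proposition 3.1 to approximate $-R/2$ by an operator $b_0L_0^{-1}a_0$. If $j=0$, approximate instead the block $-R^+:\mathcal E(S^+)\to\mathcal E(S^-)$. In both cases put $L=\widehat{L_0}$ and $b=(a_0^*\ \ b_0)$. Then $b$ is odd, and
$$bL^{-1}b^*=b_0L_0^{-1}a_0+(b_0L_0^{-1}a_0)^*$$
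approximates $-R$ in norm. The condition on the degree of $b$ is automatic.

**Case $d<n$.** We first factor $-R=b_0\Gamma b_0^*$, with $\Gamma$ a mass and $b_0$ odd with components of degree at most $d$.

Embed $A$ isometrically in a trivial bundle, and let $v_\alpha$ be the projections to $A$ of the standard basis. Then $\sum v_\alpha\otimes v_\alpha=\sum e_i\otimes e_i$. Put $R_\alpha=Rc(v_\alpha)+c(v_\alpha)R$. The equation $\mathcal NR=(d+1)R$ reads
$$\sum_\alpha R_\alpha\, c(v_\alpha)=2(d+1)R. \tag{2}$$

Let $\gamma$ be the interchange on $S\oplus\bar S$, and let $q:S\oplus\bar S\to S$ be the projection. Define the odd maps
$$f_\alpha=\frac{1}{4(d+1)}R_\alpha\,q\,\gamma,\qquad g_\alpha=c(v_\alpha)\,q .$$

The map $g_\alpha$ has degree $1$. The map $f_\alpha$ has degree $d$. Indeed, $R_Ic_i+c_iR_I$ vanishes for $i\notin I$ and equals $2R_Ic_i$ for $i\in I$, and in the latter case $R_Ic_i\,q\gamma$ has type $I\setminus\{i\}$.

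By (2), $\sum_\alpha f_\alpha\gamma g_\alpha^*=R/2$. Adding the adjoint gives
$$R=\tfrac12\sum_\alpha\Big((f_\alpha+g_\alpha)\gamma(f_\alpha+g_\alpha)^*-(f_\alpha-g_\alpha)\gamma(f_\alpha-g_\alpha)^*\Big).$$
This is the required factorization. The module $S'$ has two copies of $S\oplus\bar S$ for each $\alpha$, the mass is $\Gamma=\bigoplus_\alpha(-\gamma\oplus\gamma)$, and $b_0$ has components $(f_\alpha\pm g_\alpha)/\sqrt2$.

Now let $D'$ be a Dirac operator on $S'$ for which $\Gamma$ is parallel. For $m\ge1$ put
$$L=D'+m\Gamma,\qquad b=\sqrt m\,b_0 .$$
Then $L^2=D'^2+m^2$, so $\|L^{-1}\|\le1/m$, and decreasing $m$ to $1$ joins $L$ to a massive operator. On $\mathcal H^1$,
$$R+bL^{-1}b^*=b_0(mL^{-1}-\Gamma)b_0^*=-b_0L^{-1}\,(D'\Gamma b_0^*).$$
The last factor is a first-order differential operator independent of $m$. Hence $\|R+bL^{-1}b^*\|_{(1)}=O(1/m)$. ∎

**Theorem B.** *Let $Z$ be a compact Hausdorff space and $Z_0\subset Z$ a closed subset. Let $(P_z)_{z\in Z}$ be a continuous family of fully elliptic tamed operators on $S$, such that $P_z$ is Dirac–Higgs for $z\in Z_0$. Then there is a massive operator $L^0$ such that $(P_z\oplus L^0)$ is homotopic to a family of Dirac–Higgs operators. The homotopy is through fully elliptic tamed operators and is constant on $Z_0$.*

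*Proof.* It suffices to lower the level of the family from $d+1$ to $d$ by such a stabilization and homotopy. We then apply this for $d=n,n-1,\dots,1$.

Write $P_z=P'_z+R_z$. Here $R_z$ is the compact part if $d=n$, and the component of degree $d+1$ if $d<n$. Then $P'_z$ has level $d$, while $R_z$ is continuous in $z$ and vanishes on $Z_0$. Since $Z$ is compact, there is $\delta>0$ such that $(P_z+G)_Q$ is invertible for all $z$ whenever $\|G\|_{(1)}<\delta$.

By a partition of unity, there are finitely many points $z_k$ and continuous functions $\chi_k\ge0$, with supports disjoint from $Z_0$, such that
$$\sum_k\chi_k^2\le1,\qquad \Big\|R_z-\sum_k\chi_k(z)^2R_{z_k}\Big\|<\delta/2 .$$
(Discard the member of the partition subordinate to the neighbourhood $\{\|R_z\|<\delta/2\}$ of $Z_0$.)

Apply Lemma 4.1 to each $R_{z_k}$ with error $\delta/2$, obtaining $b_k$ and $L_k$. Put
$$L^1=\bigoplus_kL_k,\qquad b_z=(\chi_k(z)b_k)_k,\qquad G_z=b_z(L^1)^{-1}b_z^* .$$
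Then $G_z$ is compact, odd and self-adjoint, and $\|R_z+G_z\|_{(1)}<\delta$.

Let $(L^t)_{t\in[0,1]}$ be a path of invertible operators of level $d$ from a massive operator $L^0$ to $L^1$. Choose a continuous $\psi:Z\to[0,1]$ equal to $0$ on $Z_0$ and to $1$ on the supports of the $\chi_k$. Then $b_z(L^{\psi(z)})^{-1}b_z^*=G_z$ for all $z$.

Concatenate the following three homotopies, with $t\in[0,1]$:
$$P_z\oplus L^{t\psi(z)},\qquad \big(P_z-t(R_z+G_z)\big)\oplus L^{\psi(z)},\qquad \begin{pmatrix}P'_z-(1-t^2)G_z&tb_z\\ tb_z^*&L^{\psi(z)}\end{pmatrix}.$$
The first is clearly fully elliptic. The second is fully elliptic by the choice of $\delta$, and ends at $(P'_z-G_z)\oplus L^{\psi(z)}$. With $L=L^{\psi(z)}$, the third equals
$$\begin{pmatrix}1&tb_zL^{-1}\\0&1\end{pmatrix}\begin{pmatrix}P'_z-G_z&0\\0&L\end{pmatrix}\begin{pmatrix}1&0\\tL^{-1}b_z^*&1\end{pmatrix}.$$
The left factor is invertible on $\mathcal E$ and the right factor is invertible on $\mathcal H^1$. So the third homotopy is fully elliptic too.

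All three homotopies are constant on $Z_0$, and the final family has level $d$. ∎

## 5. The classification on a Lie groupoid

### 5.1 The class of an operator

Let $\mathbb B$ be the C\*-algebra of the adiabatic groupoid $(A\times\{0\})\sqcup(\mathcal G\times(0,1])$. The evaluation $\mathrm{ev}_0:\mathbb B\to C_0(A^*)$ has contractible kernel, so it is an isomorphism on K-theory.

Let $p:\mathbb B\to Q$ be $\mathrm{ev}_1$ followed by the quotient map, and put $T=\ker p$. The inclusion and $\mathrm{ev}_0$ give the symbol map
$$\sigma:K_j(T)\to K_j(\mathbb B)\cong K^j(A^*).$$

A *cycle* over a separable C\*-algebra $C$ is a pair $(\mathcal E,F)$. Here $\mathcal E$ is a countably generated Hilbert $C$-module, graded if $j=0$, and $F$ is odd and self-adjoint with $F^2-1$ compact. Cycles represent $K_j(C)=KK_j(\mathbb C,C)$.

A cycle over $\mathbb B$ is *relative* if $F_Q$ is invertible. It then has the class
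$$[F]=[\mathcal ET,\chi(F)]\in K_j(T),$$
where $\chi$ is an odd continuous function equal to the sign on $\operatorname{spec}(F_Q)\cup\{\pm1\}$. This class is additive and homotopy invariant. It vanishes if $F$ is invertible, and it maps to $[\mathcal E,F]$ in $K_j(\mathbb B)$. Every class in $K_j(T)$ arises in this way, since a cycle over $T$ is a relative cycle with $\mathcal E_Q=0$.

A Dirac operator $D$ on $S$ extends to a Dirac operator $\mathbb D$ on the adiabatic groupoid, equal to $tD$ for $t>0$ and to $c(\xi)$ at $t=0$. Write $[S]\in K^j(A^*)$ for the class of $c(\xi)$. A massive operator $L=D+\gamma$ extends to the invertible operator $\mathbb L=\mathbb D+\gamma$.

Let $\Omega(S)$ be the set of invertible odd self-adjoint operators in $(F_D)_Q+\mathcal K$. Each element lifts to a relative cycle in $F_{\mathbb D}+\mathcal K$. Its lifts form a convex set, and paths lift. We obtain a map
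$$\pi_0\Omega(S)\to K_j(T).$$
For a fully elliptic tamed operator $P$, let $[P]$ be the image of $(F_P)_Q$. Then $\sigma[P]=[S]$, and massive operators have class zero.

**Theorem C.** *The monoid $\mathrm{Dir}_j(\mathcal G,J)$ is a group, and $P\mapsto[P]$ is an isomorphism onto*
$$\{\kappa\in K_j(T):\ \sigma(\kappa)=[S]\text{ for some Clifford module }S\}.$$
*If $\sigma(\kappa)=[S]$, then $\kappa$ has a representative on $S\oplus S'$, where $S'$ has a mass. If $A$ is orientable, the image is $K_j(T)$ for $j\equiv n$, and $\ker\sigma$ for $j\not\equiv n$.*

### 5.2 Preliminaries

**Lemma 5.1.** *The map $P\mapsto(F_P)_Q$ induces a bijection from the path components of the fully elliptic tamed operators on $S$ to $\pi_0\Omega(S)$.*

*Proof.* For tamed operators $P_0,P$ on $S$, put $\theta=(1+P_0^2)^{-1/4}$ and
$$\beta_{P_0}(P)=F_{P_0}+\theta(P-P_0)\theta\ \in\ F_D+\mathcal K .$$
The operator $u=F_{P_0}+i\theta^2$ is unitary, and
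$$\beta_{P_0}(P)=u+\theta(P-P_0-i)\theta,\qquad \theta u^{-1}\theta=(P_0+i)^{-1}.$$
Recall that $1+xy$ is invertible exactly when $1+yx$ is. So $\beta_{P_0}(P)$ is invertible over $Q$ exactly when
$$1+(P-P_0-i)(P_0+i)^{-1}=P(P_0+i)^{-1}$$
is, that is, when $P$ is fully elliptic.

We have $\beta_P(P)=F_P$. Moving $P_0$ linearly from $P$ to $D$ shows that our map is homotopic to $P\mapsto\beta_D(P)_Q$.

This last map is continuous and affine on the space of all tamed operators. Its image is dense among the odd self-adjoint elements of $(F_D)_Q+\mathcal K$, because $\theta$ is even and has dense range. The preimage of the open set $\Omega(S)$ is the set of fully elliptic operators.

Density gives surjectivity on components. For injectivity, approximate a path in $\Omega(S)$ by a polygon with the same endpoints and with vertices in the image, and lift each segment. ∎

We next recall three standard facts of operator K-theory [Bl, §§9, 13, 17]. Let $\omega$ be the interchange on $\ell^2(C)\oplus\ell^2(C)$, with the summands oppositely graded if $j=0$. Note that $\omega\oplus\omega\cong\omega$.

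**(F1)** *If two cycles $F,F'$ have the same class in $K_j(C)$, then $F\oplus\omega$ and $F'\oplus\omega$ are conjugate modulo $\mathcal K$ by an even unitary.*

This follows from Kasparov stabilization and the isomorphism $K_j(C)\cong K_{j+1}(\mathcal L(\ell^2(C))/\mathcal K)$. After stabilization, the two cycles give homotopic unitaries ($j=0$) or projections ($j=1$) in the quotient. Unitaries in the identity component of the quotient lift.

Suppose now that $F_0,F_1$ are invertible cycles on the same module, with compact difference. They have a natural, additive difference class $\operatorname{diff}(F_0,F_1)\in K_{j+1}(C)$. For $j=0$ it is the class of $(F_1^+)^{-1}F_0^+\in1+\mathcal K$. For $j=1$ it is the relative class of the two positive spectral projections.

**(F2)** *If $\operatorname{diff}(F_0,F_1)=0$, then $F_0\oplus\omega$ and $F_1\oplus\omega$ are joined by a path of invertible cycles that is constant modulo $\mathcal K$.*

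**(F3)** *If $F_0$ is a relative cycle and $F_1\in F_0+\mathcal K$ is an invertible cycle, then $[F_0]=\pm\partial\operatorname{diff}((F_0)_Q,(F_1)_Q)$, where $\partial:K_{j+1}(Q)\to K_j(T)$ is the boundary map.*

For both, stabilize and normalize so that $F_1=\omega$. The data then become invertibles or projections over the unitization of the stabilized algebra. Statement (F2) is the definition of its K-groups, and (F3) is the definition of the index and exponential maps.

**Truncation.** We can replace $\omega$ by finitely many massive operators. The operator $\operatorname{sign}\mathbb L_*$ is off-diagonal with unitary entries, and $\Lambda$ contains a trivial line. By Kasparov stabilization,
$$\omega\cong(\operatorname{sign}\mathbb L_*)^{\oplus\infty}$$
over $\mathbb B$, and hence over $Q$. A compact operator, or a path of them, is the uniform limit of its compressions to finitely many of these summands. Invertibility over $Q$ is an open condition. Finally, $\operatorname{sign}\mathbb L_*$ is joined to $F_{\mathbb L_*}$ by a segment of invertible compact perturbations. So, when working with compact perturbations of $F\oplus\omega$ that are invertible over $Q$, we may replace $\omega$ by $F_{\mathbb L_*}^{\oplus N}$ for large $N$.

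The topological input is Karoubi's Thom isomorphism for a Euclidean bundle $V\to M$; see [K1] and the theorem of [K2]. We use two forms of it.

- Every element of $K^0(V)$ is the relative class of the positive projections of $c(v)+\gamma_0$ and $c(v)+\gamma_1$, where $\gamma_0,\gamma_1$ are two gradings of one $\mathrm{Cl}(V)$-module.
- Let $\mathfrak M(V)$ be the Grothendieck group of graded $\mathrm{Cl}(V)$-modules. The Atiyah–Bott–Shapiro sequence $\mathfrak M(V\oplus\mathbb R)\to\mathfrak M(V)\to K^0(V)$ is exact. Its last map is onto if $V$ is oriented of even rank.

Apply the first statement to $V=A^*\oplus\mathbb R^{1-j}$. When $j=0$, the extra generator acts as $\varepsilon$, and we use $K^0(A^*\oplus\mathbb R)=K^1(A^*)$. Apply the second statement to $V=A^*\oplus\mathbb R^j$. When $j=1$, the graded $\mathrm{Cl}(V)$-modules are the $S\otimes\mathbb C^2$ with $S$ an ungraded Clifford module. All data may be taken smooth and Hermitian. Since $S\oplus\bar S$ always has a mass, we obtain:

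**(K1)** Every element of $K^{j+1}(A^*)$ equals $\operatorname{diff}(F_{c(\xi)+\gamma_0},F_{c(\xi)+\gamma_1})$ for two masses on some Clifford module.

**(K2)** If $[S]=0$, there is a module $S'$ such that $S'$ and $S\oplus S'$ both have masses.

**(K3)** If $A$ is orientable and $j\equiv n$, every element of $K^j(A^*)$ has the form $[S]$.

### 5.3 Proof of Theorem C

*Image.* Suppose $\sigma(\kappa)=[S]$, and represent $\kappa$ by a relative cycle $F'$. Then $F'$ and $F_{\mathbb D}$ have the same class in $K_j(\mathbb B)$. By (F1), some compact perturbation of $F_{\mathbb D}\oplus\omega$ is a relative cycle of class $\kappa$.

By truncation, $\kappa$ comes from $\Omega(S\oplus S_*^{\oplus N})$ for some $N$. By Lemma 5.1, it is the class of a fully elliptic tamed operator on that module. Theorem B, with $Z$ a point and $Z_0$ empty, turns this operator into a Dirac–Higgs operator after adding a massive one.

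*Kernel.* Let $P$ be a fully elliptic Dirac–Higgs operator on $S$ with $[P]=0$. Then $[S]=0$. By (K2), after adding a massive operator to $P$, we may assume that $S$ also carries a massive operator $L$. Put
$$x=\operatorname{diff}\big((F_P)_Q,(F_L)_Q\big)\in K_{j+1}(Q).$$
By (F3), $\partial x=\pm[P]=0$. By exactness, $x=-p_*y$ for some $y\in K_{j+1}(\mathbb B)$.

Represent $(\mathrm{ev}_0)_*y$ by masses $\gamma_0,\gamma_1$ as in (K1), and let $L_0,L_1$ be corresponding massive operators. Since $(\mathrm{ev}_0)_*$ is injective, $y=\operatorname{diff}(F_{\mathbb L_0},F_{\mathbb L_1})$. Therefore
$$\operatorname{diff}\big((F_{P\oplus L_0})_Q,(F_{L\oplus L_1})_Q\big)=x+p_*y=0 .$$

By (F2), truncation and Lemma 5.1, the operators
$$P\oplus L_0\oplus L_*^{\oplus N}\qquad\text{and}\qquad L\oplus L_1\oplus L_*^{\oplus N}$$
are joined by a path of fully elliptic tamed operators, for some $N$. Apply Theorem B with $Z=[0,1]$ and $Z_0=\{0,1\}$. After adding another massive operator, they are joined by a path of fully elliptic Dirac–Higgs operators. The second endpoint is massive, so $P$ is zero in $\mathrm{Dir}_j(\mathcal G,J)$.

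*Inverses.* For any $P$ on $S$, we have $\sigma(-[P])=[\bar S]$. So $-[P]=[P']$ for some Dirac–Higgs operator $P'$, and $P\oplus P'$ is zero by the previous step. Thus $\mathrm{Dir}_j(\mathcal G,J)$ is a group and the map is injective.

*The orientable case.* For $j\equiv n$, use (K3). For $j\not\equiv n$, consider $c_1\cdots c_n$ if $j=1$, and $c_1\cdots c_n\varepsilon$ if $j=0$, computed in oriented frames. This is a product of an even number of anticommuting involutions, so a scalar multiple of it is a mass. Hence $[S]=0$ for every $S$. ∎

## 6. Proof of Theorem A, and applications

### 6.1 The input from [DLR]

Take $\mathcal G=\mathcal G_\pi$, the groupoid of [DLR, §4]. It is Hausdorff, its algebroid is $A={}^\pi TX$, and its full and reduced C\*-algebras agree. Over $X^\circ$ it is the pair groupoid. Each boundary source fibre is the product of a vector space with the interior of a fibre of some $\pi_i$. So $\mathcal G$ is source-connected under our hypotheses.

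Take $J=C^*(X^\circ\times X^\circ)$. Since the orbit $X^\circ$ is dense, $B$ acts faithfully on $L^2(X^\circ)$, and $J$ acts as the ordinary compact operators. For $P=D+\phi$, the operator $P(D+i)^{-1}$ lies in $1+\mathcal K(\mathcal E(S))$. By spectral permanence, $P$ is fully elliptic exactly when it is Fredholm from the first Sobolev space to $L^2$. Thus $\mathrm{Dir}_j(X)=\mathrm{Dir}_j(\mathcal G,J)$.

The algebra $T'=T/(C_0((0,1])\otimes J)$ is the algebra $C^*(T^{\mathsf{FC}}X)$ of [DLR]. The quotient map $e:T\to T'$ is a KK-equivalence. Functions on $Y$ are constant on boundary orbits, so they are central multipliers of $T'$ and of $Q$. Multiplication therefore defines a homomorphism $\Psi:C(Y)\otimes T'\to T'$.

By [DLR, Theorem 11.1], the class $[\Psi]\otimes[e]^{-1}\otimes[\mathrm{ev}_1]$ is the Dirac element of a Poincaré duality between $C(Y)$ and $T'$. Here $J$ is identified with $\mathbb C$ by Morita equivalence. In particular,
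$$\mathrm{PD}:K_j(T)\to K_j(Y),\qquad \kappa\mapsto(1_{C(Y)}\otimes e_*\kappa)\otimes[\Psi]\otimes[e]^{-1}\otimes[\mathrm{ev}_1],$$
is an isomorphism.

The restriction of $\Psi$ to $C_0(X^\circ)\otimes T'$ factors through $C_0(X^\circ)\otimes C_0(A^*)$. The same formula then defines
$$\mathrm{PD}^\circ:K^j(A^*)\to KK_j(C_0(X^\circ),\mathbb C).$$
This is also an isomorphism [DLR, §11, Claim 2]. By construction,
$$\mathrm{PD}(\kappa)|_{X^\circ}=\mathrm{PD}^\circ(\sigma\kappa). \tag{3}$$

### 6.2 Proof of Theorem A

We first check that $\mathrm{PD}[P]=\mathrm{quan}(P)$ in both parities, following [DLR, Theorem 11.4].

Let $P=D+\phi$ be Fredholm. Then $0$ is at most an isolated point of its spectrum. So we may represent $[P]$ by $F=\chi(F_{\mathbb D+\phi})$, with $\chi$ chosen so that $\chi(F_P)=\operatorname{sign}P$.

For $f\in C(Y)$, the commutator $[f,F]$ is compact over $\mathbb B$. It vanishes over $Q$, where $f$ is central. Hence $F$ defines a class $\eta\in KK_j(C(Y),T)$. Since $f$ is also central over $T'$, we have
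$$e_*\eta=(1_{C(Y)}\otimes e_*[P])\otimes[\Psi].$$
Therefore
$$\mathrm{PD}[P]=(\mathrm{ev}_1)_*\eta=[L^2(X^\circ,S),\operatorname{sign}P].$$
The same computation, with $C_0(X^\circ)$ and $F_{\mathbb D}$, gives $\mathrm{PD}^\circ[S]=[D]$.

Parts 1 and 2 now follow from Theorem C, formula (3), and the exact sequence
$$K_j(\Sigma)\to K_j(Y)\to KK_j(C_0(X^\circ),\mathbb C).$$

For part 3, let $\mathfrak o$ be the orientation line bundle of $X$. Choose $l\in\{1,2\}$ with $n+l\equiv j$, and let $\varpi:X'\to X$ be the unit sphere bundle of $\mathfrak o\oplus\mathbb R^l$. Since
$$TX'\oplus\mathbb R\cong\varpi^*(TX\oplus\mathfrak o\oplus\mathbb R^l),$$
the manifold $X'$ is orientable. The maps $\pi_i\circ\varpi$ make it a manifold with fibred corners, with connected fibres. Let $Y'$ be the associated pseudomanifold.

By part 2, $\mathrm{Dir}_j(X')\cong K_j(Y')$. The projection $\varpi$ and a constant section descend to the quotients, and exhibit $Y$ as a retract of $Y'$. ∎

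### 6.3 Two further consequences

An *integrated Lie manifold* [BL] is an amenable Lie groupoid over a compact manifold with corners $M$, for which the interior is saturated and carries the pair groupoid.

**Corollary D.** *Let $(M,\mathcal G)$ be a Hausdorff, source-connected integrated Lie manifold.*

1. *Suppose $M$ is orientable and of even dimension. Then every fully elliptic pseudodifferential operator has the same stable homotopy class, and hence the same index, as $P^+$ for some fully elliptic Dirac–Higgs operator $P$ on $M$. The class of $P$ in $\mathrm{Dir}_0$ is unique.*
2. *Suppose $\partial M\neq\emptyset$, with no condition on dimension or orientation. Then every integer is the index of $P^+$ for some fully elliptic Dirac–Higgs operator $P$ on $M$.*

*Proof.* Let $J$ be the ideal of the interior. By [BL, §2], the stable homotopy group of fully elliptic operators is isomorphic to $K_0(T)$. Under this isomorphism $P^+$ corresponds to $[P]$, and the index is $(\mathrm{ev}_1)_*$. Part 1 is therefore Theorem C.

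For part 2, take a half-space chart $U'$ at a boundary point, with interior $U$. The algebra of the tangent groupoid of $U$ is contained in $T$. The Bott class of $T^*U$ thus gives $\kappa\in K_0(T)$ of index $1$. Its symbol factors through
$$K^0(A^*|_{U'})=K^0(\mathbb R^{2n-1}\times[0,\infty))=0.$$
By Theorem C, every multiple of $\kappa$ is represented. ∎

Melrose and Piazza [MP] make a Dirac family with vanishing index invertible by a smoothing perturbation. After stabilization, a local perturbation suffices.

**Corollary E.** *Let $M\to W$ be a fibre bundle of closed manifolds, with connected fibres of positive dimension. Let $S$ be a vertical Clifford module whose Dirac family has index $0\in K^j(W)$. Then, for some module $S'$ with a mass, there are a Clifford connection and a Higgs field on $S\oplus S'$ whose Dirac–Higgs operator is invertible on every fibre.*

*Proof.* Take $\mathcal G=M\times_WM$ and $J=0$. The map $p_*$ is the family index, so exactness gives $[S]=\sigma(\kappa)$ for some $\kappa$. Apply Theorem C. ∎

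## 7. Sharpness

**The Higgs field is needed.** Let $X$ be the closed disc with the identity as boundary fibration. Then $Y=X$ and $K_0(Y)=\mathbb Z$. At a boundary point, the normal operator of $D_\nabla$ has Fourier transform
$$c_1(\xi_1+a_1)+c_2(\xi_2+a_2),\qquad \xi\in\mathbb R^2,$$
where the matrices $a_k$ commute with $c_1$ and $c_2$. Multiply by $c_1$ and restrict to an eigenspace of $c_1c_2$. The result is $(\xi_1\pm i\xi_2)+(a_1\pm ia_2)$, which is singular for some $\xi$.

So no Dirac operator on a nonzero module is Fredholm on this $X$. In particular, the question of [BL] has a negative answer if one keeps the manifold and allows no zeroth-order term.

**Connected fibres are needed.** Let $X=\mathbb D^2\times S^1$, where $\mathbb D^2$ is the closed disc, with boundary fibration $(z,w)\mapsto(z^2,w)$. Then $X$ is orientable, $n=3$, and $Y=\mathbb{RP}^2\times S^1$. Hence $K_1(Y)\cong\mathbb Z\oplus\mathbb Z/2$.

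The $\mathsf S$-vector fields are the same as for the identity fibration. So $\mathrm{quan}$ factors through $K_1(X)\cong\mathbb Z$, and it is not onto.

**The parity condition is needed.** On a closed manifold of odd dimension, every elliptic differential operator has index zero. So no differential operator represents the class of a point in $K_0$.
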